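# The Turán number of cycles of every growing length in random and pseudo-random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich, Kronenberg and Mond transferred the Turán theorem for the cycle $C_t$ to sparse random and pseudo-random graphs when $t=\Omega(\log n)$. We remove this restriction. We determine $\mathrm{ex}(G(n,p),C_t)$ up to $o(pn^2)$ whenever $t\to\infty$ and $np\to\infty$, including the range where transference fails. In particular, for odd $t$ with $1\ll t\ll\log n$, transference has a sharp threshold at $p=2n^{-1+1/(t-1)}$. We also extend their theorem on upper-uniform graphs to a range of lengths whose lower end has the optimal leading constant.

## 1. Introduction

Let $\mathrm{ex}(G,C_t)$ be the largest number of edges in a subgraph of $G$ with no cycle of length exactly $t$, and let $\mathrm{ex}(n,C_t)=\mathrm{ex}(K_n,C_t)$. Throughout,
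$$D=n^{1/(t-1)}.$$
For $0<x\le1$ put $f(x)=qx^2+(1-qx)^2$, where $q=\lfloor 1/x\rfloor$. The function $f$ is nondecreasing and $2$-Lipschitz, $f(1)=1$, and $f(x)\le x$. Define
$$\pi(n,t)=\begin{cases}f(t/n)&t\text{ even},\\ \max\{1/2,\,f(t/n)\}&t\text{ odd}.\end{cases}$$
Disjoint cliques of order at most $t-1$, and complete bipartite graphs, show that
$$\mathrm{ex}(n,C_t)\ge(\pi(n,t)-O(1/n))\tbinom n2.\tag{1}$$

For $0<\xi\le\eta$, call an $n$-vertex graph **$(p,\eta,\xi)$-upper-uniform** if $e(S,T)\le(1+\eta)p|S||T|$ for all disjoint $S,T$ with $|S|\ge\xi n$ and $|T|\ge\eta n$. The case $\xi=\eta$ is the usual notion of $(p,\eta)$-upper-uniformity. Every $(p,\xi)$-upper-uniform graph is $(p,\eta,\xi)$-upper-uniform.

### Previous results

**Long cycles.** Krivelevich, Kronenberg and Mond [14] proved the following. Let $G$ be $(p,\eta(\beta))$-upper-uniform with $e(G)\ge(1-\beta/2)p\binom n2$, and let
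$$A_1\frac{\log n}{\log(1/\beta)}\le t\le(1-A_2\beta)n,$$
where $A_1,A_2$ are absolute constants. Then every subgraph of $G$ with at least $(g+\beta)e(G)$ edges contains $C_t$. Here $g=\pi(n,t)+O(1/n)$, except for even $t<(n+3)/2$, where $g$ is essentially $t/n$. The theorem applies to $G(n,p)$ with $p\ge C/n$. For long cycles whose length is not prescribed, see [3, 5].

**Fixed length.** Haxell, Kohayakawa and Łuczak [9, 10] proved that, for fixed $t$ and $np\ge C(t,\varepsilon)D$, with high probability (whp) $\mathrm{ex}(G(n,p),C_t)\le(\pi(n,t)+\varepsilon)p\binom n2$. This was extended to other fixed graphs in [4, 21]. For fixed even $t$, finer bounds up to constant or logarithmic factors appear in [13, 20]. Kwan and Pham [17] recently estimated the probability of containing no copy of a fixed graph at the critical density. For fixed odd $t$, Berger, Lee and Schacht [2] proved the optimal Turán theorem in $(n,d,\lambda)$-graphs.

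**Intermediate lengths.** The pancyclicity theorems for $G(n,p)$ in [15, 18] cover all lengths from a fixed one onwards. They require $np\ge n^{\Omega(1)}$, together with a minimum degree or Hamiltonicity assumption. To my knowledge, the threshold for transference was not known for general $1\ll t\ll\log n$.

### New results

**Theorem 1.** For every $\varepsilon>0$ there are $C,c>0$ such that the following holds for all large $n$ and all $C/n\le p\le1$. With probability at least $1-\exp(-cpn^2)$, simultaneously for all $C\le t\le n$,
$$\left|\frac{\mathrm{ex}(G(n,p),C_t)}{p\binom n2}-\max\left\{\pi(n,t),\ \min\left\{1,\frac{n^{1/(t-1)}}{np}\right\}\right\}\right|\le\varepsilon .$$

For example, let $t\to\infty$ with $t=o(\log n)$, and let $np=xD$ with $x$ fixed. The proportion of edges in a largest $C_t$-free subgraph then has the following limit.

| | $x\le1$ | $1\le x\le2$ | $x\ge2$ |
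|---|---|---|---|
| $t$ odd | $1$ | $1/x$ | $1/2$ |
| $t$ even | $1$ | $1/x$ | $1/x$ |

**Theorem 2.** For every $0<\beta<1/4$ there are $\eta>0$ and $n_0$ such that the following holds for all $n\ge n_0$, $0<p\le 1$ and $0<\xi\le\eta$. If $H$ is a $(p,\eta,\xi)$-upper-uniform graph on $n$ vertices,
$$(2+\beta)\frac{\log n}{\log(1/\xi)}+7\le t\le n,\qquad\text{and}\qquad e(H)\ge(\pi(n,t)+\beta)\,p\tbinom n2,$$
then $H$ contains $C_t$.

Taking $\xi$ constant recovers the main theorem of [14]. The gain is that $\xi$ may tend to zero at any rate.

Theorem 2 also lowers the density $t/n$ to $f(t/n)$ for even $t<n/2$. That density is asserted in [14, Corollary 1.5], but the deduction there treats the Erdős–Gallai bound for paths as exact. We use the Faudree–Schelp theorem instead.

**Corollary 3.** For every $\varepsilon>0$ there is $C$, independent of $t$, such that for any $3\le t=t(n)\le n$ and $p\ge Cn^{-1+1/(t-1)}$, whp
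$$|\mathrm{ex}(G(n,p),C_t)-p\cdot\mathrm{ex}(n,C_t)|\le\varepsilon p\tbinom n2.$$

An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues lie in $[-\lambda,\lambda]$.

**Corollary 4.** Let $0<\beta<1/4$, and let $G$ be an $(n,d,\lambda)$-graph with $n$ and $d/\lambda$ sufficiently large in terms of $\beta$. Then $|\mathrm{ex}(G,C_t)/e(G)-\pi(n,t)|\le\beta$ whenever
$$(1+\beta)\frac{\log n}{\log(d/\lambda)}+7\le t\le n.$$

For every fixed odd $t$ there are $C_t$-free $(n,d,\lambda)$-graphs with $d=\Theta(n^{2/t})$ and $\lambda=\Theta(\sqrt d)$ (Alon and Kahale [1]; see [16]). For these graphs, $\log n/\log(d/\lambda)\to t$. So the leading constant $1$ in Corollary 4, and hence the constant $2$ in Theorem 2, cannot be lowered, even if $7$ is replaced by a larger constant.

The main work is the upper bound in Theorem 1 when $np$ is comparable to $D$. There we can afford to lose only a factor $1+\varepsilon$ at each step of a path, although the subgraph may be far from regular. Section 4 does this using vertex weights and a self-avoiding random walk.

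## 2. Notation and quoted results

We write $e(S,T)$ for the number of ordered pairs $(x,y)\in S\times T$ that form an edge; the sets may overlap. For a function $\phi$ on vertices, $\phi(S)=\sum_{x\in S}\phi(x)$. Besides standard tail bounds and the expander mixing lemma, we use the following results.

**(T1) Sparse regularity lemma** (Kohayakawa, Rödl; see [12]). For all $\varepsilon,k_0$ there are $\eta_0,K$ such that every large $(p,\eta_0)$-upper-uniform graph has an equipartition $V_1,\dots,V_k$, with $k_0\le k\le K$, in which all but $\varepsilon\binom k2$ pairs are $(\varepsilon,p)$-regular. Regularity of $(V_i,V_j)$ means that the $p$-density $e(S,T)/(p|S||T|)$ is within $\varepsilon$ of that of $(V_i,V_j)$ whenever $S\subseteq V_i$, $T\subseteq V_j$, $|S|\ge\varepsilon|V_i|$ and $|T|\ge\varepsilon|V_j|$.

**(T2) Dense extremal results.** Let $3\le b\le k$, and let $R$ be a $k$-vertex graph with $e(R)>f(\frac{b-1}k)k^2/2$. Then $R$ contains a path on $b$ vertices (Faudree and Schelp [6]). If also $e(R)>k^2/4$, then $R$ contains $C_b$ (Woodall [23]). Indeed, Woodall's bound on $\mathrm{ex}(k,C_b)$ is $k^2/4$ for $b<(k+3)/2$, and otherwise it is $\binom{b-1}2+\binom{k-b+2}2\le f(\frac{b-1}k)k^2/2$.

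**(T3) Tree embedding** (Friedman and Pippenger [8]). Suppose that, in a nonempty graph, every set $X$ with $|X|\le2M-2$ has at least $(\Delta+1)|X|$ neighbours. Then the graph contains every tree with at most $M$ vertices and maximum degree at most $\Delta$.

**(T4) A weak form of the Key Lemma of [14].** Fix a sufficiently small $\varepsilon>0$ and $k\ge2/\varepsilon^2$. Let $V_1,\dots,V_k$ be an equipartition of an $n$-vertex graph $H$, with $n$ large. Let $R$ be a graph on $[k]$ such that, for each $ij\in E(R)$, any subsets of $V_i$ and $V_j$ of size at least $\varepsilon n/k$ are joined by an edge of $H$. Let $3\le b<k$. Suppose that $R$ contains a path on $b$ vertices if $b$ is even, or $C_b$ if $b$ is odd. Then $H$ contains $C_t$ for every $t\equiv b\pmod 2$ with $n^{1/4}\le t\le(1-\sqrt\varepsilon)(b-1)n/k$.

**(T5) Cheeger's inequality** [22]. Let $P$ be a reversible Markov chain with stationary distribution $\nu$. If $\sum_{x\in S,y\notin S}\nu(x)P(x,y)\ge h\,\nu(S)$ whenever $\nu(S)\le1/2$, then the second largest eigenvalue of $P$ is at most $1-h^2/2$.

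## 3. Upper-uniform graphs

### Proof of Theorem 2

Put $\sigma=\beta/20$ and choose $\varepsilon$ sufficiently small in terms of $\beta$. Apply (T1) with $\varepsilon/2$ and $k_0=\lceil2/\varepsilon^2\rceil$, and take $\eta\le\eta_0$ sufficiently small in terms of $\beta$ and $K$.

Let $R$ be the graph on $[k]$ whose edges are the regular pairs of $p$-density at least $2\sigma$. Put $q=\lceil\varepsilon n/k\rceil$. For $ij\in E(R)$,
$$e(S,T)\ge\sigma p|S||T|\quad\text{whenever }S\subseteq V_i,\ T\subseteq V_j,\ |S|,|T|\ge q.\tag{2}$$
Averaging over bisections shows that $V_i$ spans at most $(1+\eta)p\binom{|V_i|}2$ edges. Counting edges in pairs of $R$, inside clusters, in irregular pairs and in sparse pairs gives
$$e(H)\le(1+2\eta)p(n/k)^2\left(e(R)+k/2+\varepsilon k^2/4+\sigma k^2\right).$$
Hence
$$e(R)\ge(\pi(n,t)+\beta/2)k^2/2.\tag{3}$$

**Case 1: $t\ge n^{1/4}$.** Put $x=t/n$. By (3), $f(x)<1-\beta/2$, so $x<1-\beta/4$. Let $b$ be the least integer with $b\ge(x+\beta/10)k$ and $b\equiv t\pmod 2$. Then $3\le b\le(x+\beta/8)k<k$, so $f(\frac{b-1}k)\le f(x)+\beta/4$.

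By (3) and (T2), $R$ contains the path or cycle required in (T4). Since $(1-\sqrt\varepsilon)(b-1)/k\ge x$, the graph $H$ contains $C_t$.

**Case 2: $t<n^{1/4}$.** As in [14], we embed two trees joined by a path. Here the trees branch at a rate of order $1/\xi$.

Replace $\xi$ by $\max\{\xi,n^{-2/3}\}$, which preserves upper-uniformity. Put
$$m=\Big\lfloor \frac n{3k}\Big\rfloor,\qquad s=\lceil\xi n\rceil,\qquad r=\Big\lfloor\frac{\sigma m}{100s}\Big\rfloor-3,\qquad h=\Big\lceil\frac{\log s}{\log r}\Big\rceil .$$
Then $s\ge t$ and $rs\le n$. Since $\eta$ is small,
$$r\ge\frac{\sigma}{800K\xi}-4\ge\xi^{-1/(1+\beta/2)}\ge2.$$
Thus $h\le\log n/\log r\le(1+\beta/2)\log n/\log(1/\xi)$. If $\xi$ was increased, then $r\ge s$ and $h=1$. In either case $t\ge2h+5$.

Choose disjoint sets of size $m$ as follows.

- If $t$ is even, take an edge $12$ of $R$, and choose $A,B'\subseteq V_1$ and $B,A'\subseteq V_2$.
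- If $t$ is odd, take a triangle $123$ of $R$, which exists by (3). Choose $A,B'\subseteq V_1$, $B,Z\subseteq V_2$ and $A'\subseteq V_3$.

*Cleaning.* Delete from $A$ the vertices with fewer than $\sigma pm$ neighbours in $A'$, and do the same for $B$ with respect to $B'$. By (2), each side loses fewer than $q$ vertices.

Next, repeatedly delete a vertex of $A\cup B$ with fewer than $\sigma pm/2$ remaining neighbours on the other side. Suppose this second stage removes $q$ vertices from one side, and consider the first moment at which this happens. The other side still has at least $m-2q\ge m/2$ vertices, and these together with the $q$ removed vertices contradict (2). So we obtain a bipartite graph $F$ with both sides of size at least $m/2$ and minimum degree at least $\sigma pm/2$.

*Expansion.* Suppose that $S,Y$ are disjoint, $|S|\ge s$, $|Y|\ge m/2$, and every vertex of $S$ has at least $\sigma pm/2$ neighbours in $Y$. Then
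$$|N(S)\cap Y|\ge\sigma m/4.\tag{4}$$
Otherwise there is a set $T$ with $N(S)\cap Y\subseteq T\subseteq Y$ and $\eta n\le|T|<\sigma m/4$. It satisfies $e(S,T)>2p|S||T|$, contradicting upper-uniformity.

For $X\subseteq V(F)$ write $\partial X=N_F(X)\setminus X$. If $2s\le|X|\le20s$, then (4), applied to the larger side of $X$, gives
$$|\partial X|\ge\sigma m/4-|X|>(r+2)|X|.\tag{5}$$
Let $X^*$ be a largest set, possibly empty, with $|X^*|\le10s$ and $|\partial X^*|\le(r+2)|X^*|$. In the nonempty graph $F-X^*$, every set $X$ with $|X|\le10s$ has at least $(r+2)|X|$ external neighbours. Otherwise $X\cup X^*$ would contradict either maximality or (5).

*The cycle.* Take a rooted tree whose level $j$ has $\lceil s/r^{h-j}\rceil$ vertices for $0\le j\le h$, and in which every vertex has at most $r$ children. It has at most $2s+h$ vertices.

Let $\ell=t-2h-3$ if $t$ is even and $\ell=t-2h-4$ if $t$ is odd. Then $\ell$ is positive and odd. Join the roots of two copies of the tree by a path of length $\ell$. The resulting tree has at most $4s+t\le5s$ vertices and maximum degree at most $r+1$, so it embeds in $F-X^*$ by (T3).

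By parity, the two last levels are $s$-sets $L_A\subseteq A$ and $L_B\subseteq B$. Every vertex of $L_A$ is joined to every vertex of $L_B$ by a path of length $2h+\ell$ in $F$. By (4), the sets $N(L_A)\cap A'$ and $N(L_B)\cap B'$ have size at least $\sigma m/4\ge q$.

If $t$ is even, (2) gives an edge between these two sets. If $t$ is odd, (2) shows that all but at most $2q<m$ vertices of $Z$ have a neighbour in both. In each case we obtain a cycle of length $t$. ∎

### Proof of Corollary 4

Put $p=d/n$ and $\xi=\eta^{-3}(\lambda/d)^2$. The mixing lemma gives $e(S,T)\le p|S||T|+\lambda\sqrt{|S||T|}$, so $G$ and all its spanning subgraphs are $(p,\eta,\xi)$-upper-uniform. For large $d/\lambda$ we have $\xi\le\eta$ and $(2+\beta)/\log(1/\xi)\le(1+\beta)/\log(d/\lambda)$. Since $e(G)\ge p\binom n2$, Theorem 2 gives the upper bound.

For the lower bound, intersect $G$ with a randomly placed extremal graph and use (1). ∎

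## 4. Random graphs near the threshold

Put $\rho_0=D$ if $t$ is even and $\rho_0=\max\{D,d/2\}$ if $t$ is odd.

**Proposition 5.** For every $0<\varepsilon<1/20$ there is $C_1$ such that the following holds. If $t\ge C_1$ and $C_1\le D\le d\le D^2$, then whp every subgraph of $G(n,d/n)$ with at least $(\rho_0+10\varepsilon d)n/2$ edges contains $C_t$. The failure probability tends to zero uniformly in $t$ and $d$.

Throughout this section fix the constants
$$\delta=\frac\varepsilon{10},\quad a=\frac\delta{20},\quad b=\sqrt{\frac\varepsilon8},\quad c=\frac{b\varepsilon}{16},\quad\alpha=\frac{\varepsilon c^2}{12},\quad K=\frac2\alpha,$$
and define $\gamma\in(0,1)$ by $\gamma^{\alpha/2}\mathrm e^2=\mathrm e^{-1/\alpha}$. Implicit constants depend only on $\varepsilon$. We choose $C_1$ last, so $d$ and $t$ exceed any required function of $\varepsilon$. Put
$$p=d/n,\qquad L=d^{1-a},\qquad s_0=nd^{-1/4},\qquad\rho=\rho_0+\varepsilon d.$$
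Note that $\varepsilon d\le\rho\le2d$ and $\rho\ge(1+\varepsilon)D$.

### 4.1 Three properties of the random graph

**Lemma 6.** Whp $G=G(n,p)$, on the vertex set $V$, satisfies the following.

- **(G1)** $e(S,T)\le p|S||T|+nd^{2/3}$ for all $S,T\subseteq V$.
- **(G2)** $e(S,T)\le(1+\delta)|S|+L|T|$ for all $S,T\subseteq V$ with $|S|\le s_0$.
- **(G3)** The last vertex of any path with at most $t$ vertices has at most four neighbours on the path.

*Proof.* (G1) The variable $e(S,T)$ is a sum of independent variables in $[0,2]$. Its mean is at most $p|S||T|$ and its variance is at most $2dn$. By Bernstein's inequality, the total failure probability is at most $4^n\exp(-nd^{1/3}/6)=o(1)$.

(G2) Let $e'(S,T)$ count, once each, the edges with one end in $S$ and the other in $T$. Let $|S|=s$ and $|T|=\tau$ with $1\le\tau\le s\le s_0$. Put $y=n/s\ge d^{1/4}$ and $m=\lceil(1+\delta)s+L\tau/5\rceil$. Since $5\mathrm ed^a\le d^{\delta/16}\le y^{\delta/4}$,
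$$\Pr(e'(S,T)\ge m)\le\Big(\frac{\mathrm es\tau p}m\Big)^m\le\Big(\frac{5\mathrm ed^a}y\Big)^m\le y^{-(1-\delta/4)m}\le y^{-(1+\delta/2)s-\tau}.$$
The number of such pairs $(S,T)$ is at most $(\mathrm ey)^s(\mathrm eys/\tau)^\tau\le\mathrm e^{2s}y^{s+\tau}$. The union bound is therefore at most
$$\sum_{1\le s\le s_0}s\left(\mathrm e^2(s/n)^{\delta/2}\right)^s.$$
This is $o(1)$, because the $s$th term is at most $s4^{-s}$ and tends to zero for fixed $s$.

So whp, for all $|T|\le|S|\le s_0$,
$$e(S,T)\le e'(S,T)+e'(T,T)\le(1+\delta)|S|+L|T|/2.$$
If $|T|>|S|\ge1$, averaging over the $|S|$-subsets of $T$ gives $e(S,T)\le(1+\delta+L/2)|T|\le L|T|$.

(G3) We have $t-1\le\log n$ and $d^{t-1}\le n^2$, so $td\le n^{1/10}$. The expected number of paths violating (G3) is at most $t\cdot nd^{t-1}(tp)^4\le tn^{3-3.6}=o(1)$. ∎

In the next two subsections, $G$ is any graph satisfying (G1)–(G3), and $J$ is a spanning subgraph of $G$ with
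$$\Delta(J)\le2d,\qquad 2e(J)\ge(\rho+\varepsilon d)n.\tag{6}$$

### 4.2 A weighted core

Passing to a subgraph of large minimum degree could lose a factor $2$ in the degree. The following weights avoid that loss. They play the role of a Perron vector, but are bounded away from zero.

**Lemma 7.** There are a subgraph $F\subseteq J$, with vertex set $X$, and a function $\phi:X\to[b,1]$ with the following properties.

- **(a)** $|X|\ge\varepsilon n/8$.
- **(b)** $w(x):=\phi(N_F(x))\ge\rho\,\phi(x)$ for every $x\in X$.
- **(c)** $e_F(S,T)\ge\varepsilon p|S||T|/4$ for every partition $X=S\cup T$.
- **(d)** Either $F$ is bipartite and $t$ is even, or $e_F(S,S)+e_F(T,T)\ge\varepsilon^2dn/32$ for every partition $X=S\cup T$.

*Proof.* For a spanning subgraph $F\subseteq J$ put
$$Q_F(\phi)=2\sum_{xy\in E(F)}\phi(x)\phi(y)-\rho\sum_x\phi(x)^2,\qquad\kappa(F)=\max\frac{Q_F(\phi)}{|X|(|X|+n)}.$$
The maximum is over nonempty $X\subseteq V$ and functions $\phi:V\to[0,1]$ vanishing outside $X$. Taking $\phi\equiv1$ and using (6) gives $\kappa(J)\ge\varepsilon p/2$.

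If some bipartite $F\subseteq J$ has $\kappa(F)\ge\varepsilon p/4$, choose such an $F$. Otherwise take $F=J$. Let $(X,\phi)$ attain $\kappa=\kappa(F)\ge\varepsilon p/4$, write $Q=Q_F$, and restrict $F$ to $X$.

(a) We have $e_G(X,X)\ge Q(\phi)\ge\varepsilon d|X|/4$. By (G2), this forces $|X|>s_0$. Then (G1) gives $\varepsilon d/4\le p|X|+d^{11/12}$, so $|X|\ge\varepsilon n/8$. In particular $Q(\phi)\ge\varepsilon^2dn/32$.

(b) Fix $x\in X$ and put $z=\phi(x)$. By the definition of $\kappa$,
$$2zw(x)-\rho z^2=Q(\phi)-Q(\phi1_{X\setminus\{x\}})\ge\kappa n\ge\varepsilon d/4.$$
Moreover, $z$ maximizes the left side over $[0,1]$, so $z=\min\{1,w(x)/\rho\}$. This proves (b). If $z<1$, the display reads $\rho z^2\ge\varepsilon d/4$, so $z\ge b$. Thus $\phi\ge b$ on $X$.

(c) We have
$$\kappa|X|(|X|+n)=Q(\phi)\le\kappa|S|(|S|+n)+\kappa|T|(|T|+n)+2e_F(S,T).$$
Hence $e_F(S,T)\ge\kappa|S||T|$.

(d) Suppose that no bipartite graph was chosen. Then $\kappa\ge\varepsilon p/2$, while the graph $F'$ of edges between $S$ and $T$ has $\kappa(F')<\varepsilon p/4$. Thus
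$$e_F(S,S)+e_F(T,T)\ge Q_F(\phi)-Q_{F'}(\phi)\ge\varepsilon p|X|n/4\ge\varepsilon^2dn/32.$$

Now suppose that a bipartite $F$ was chosen, with sides $S,T$. Integrate (G1) over the level sets of $\phi1_S$ and $\phi1_T$, and apply Cauchy–Schwarz with $\sqrt{|S||T|}\le n/2$. This gives
$$2\sum_{xy\in E(F)}\phi(x)\phi(y)\le2p\,\phi(S)\phi(T)+2nd^{2/3}\le\frac d2\sum_x\phi(x)^2+2nd^{2/3}.$$
If $t$ were odd, then $\rho\ge d/2$ would give $Q(\phi)\le2nd^{2/3}$. This contradicts $Q(\phi)\ge\varepsilon^2dn/32$. ∎

### 4.3 Paths of length exactly $t-2$

Let $\Gamma_J$ be the graph in which two vertices are adjacent if $J$ contains a path of length $\ell:=t-2$ between them.

**Lemma 8.** There is a set $X_0$ of at least $cn$ vertices, each of degree at least $cd$ in $J$, with the following property.

> $(*)$ Every $U\subseteq X_0$ with $|U|\ge\gamma n$ contains a vertex with at least $Kn/d$ $\Gamma_J$-neighbours in $U$.

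*Proof.* Take $F,X,\phi$ from Lemma 7. Let $X_0$ be the larger side of $F$ if $F$ is bipartite, and let $X_0=X$ otherwise. Then $|X_0|\ge\varepsilon n/16\ge cn$, and every $x\in X$ has degree at least $w(x)\ge b\varepsilon d\ge cd$.

**Step 1: a chain with a spectral gap.** For $xy\in E(F)$ put $P(x,y)=\phi(y)/w(x)$. This chain on $X$ is reversible, with stationary distribution $\nu(x)$ proportional to $\phi(x)w(x)$. By Lemma 7 and (6),
$$\nu(x)=\Theta(1/n),\qquad \nu(x)P(x,y)\ge\frac{b^2}{2dn}\quad\text{for }xy\in E(F).$$
Norms and inner products below are in $L^2(\nu)$. By (c) and (T5), the second eigenvalue of $P$ is at most $1-g_1$, where $g_1=\Omega(1)$.

If $F$ is bipartite, the spectrum is symmetric. Otherwise, let $v$ be a unit eigenfunction with eigenvalue $-1+\sigma$. Then
$$1-\sigma\le\langle|v|,P|v|\rangle\le1-g_1\operatorname{Var}_\nu|v|.$$
Let $\chi:X\to\{\pm1\}$ be the sign of $v$, chosen arbitrarily where $v=0$. Then
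$$\|v-\chi\|^2=2-2\mathbb E_\nu|v|\le2\operatorname{Var}_\nu|v|\le2\sigma/g_1.$$
Hence $1+\langle\chi,P\chi\rangle\le\sigma+2\sqrt{2\sigma/g_1}$. The left side equals $2\sum_{\chi(x)=\chi(y)}\nu(x)P(x,y)$, which is $\Omega(1)$ by (d). So $\sigma=\Omega(1)$.

Thus, for some $g=g(\varepsilon)>0$, all eigenvalues lie in $[-1+g,1-g]$, except for a simple eigenvalue $1$ and, in the bipartite case, a simple eigenvalue $-1$. The latter has eigenfunction $1_{X_0}-1_{X\setminus X_0}$. Consequently every probability density $\psi$ with respect to $\nu$ satisfies
$$\|P\psi\|\le\sqrt2+(1-g)\|\psi\|.\tag{7}$$
If moreover $\psi$ is supported on $X_0$, $U\subseteq X_0$ and $m$ is even, then
$$\langle P^m\psi,1_U\rangle\ge\nu(U)-(1-g)^m\|\psi\|.\tag{8}$$

**Step 2: a self-avoiding walk returns to $U$.** Fix $U\subseteq X_0$ with $|U|\ge\gamma n$. Then $\nu(U)\ge\nu_0$ for some $\nu_0=\nu_0(\varepsilon)>0$.

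Choose $Y_0$ from $\nu$ conditioned on $U$. Given $Y_0,\dots,Y_j$ with $j<\ell$, choose $Y_{j+1}$ from $P(Y_j,\cdot)$ conditioned on avoiding the earlier vertices. By (G3), the excluded probability is at most $4/(b\varepsilon d)$. So the process is well defined, it traces a path in $F$, and
$$\Pr(Y_{j+1}=y\mid Y_0,\dots,Y_j)\le(1+\zeta)P(Y_j,y),\qquad\zeta:=\frac8{b\varepsilon d}\le\delta.\tag{9}$$

Let $\psi_j$ be the density of $Y_j$. By reversibility, $\psi_{j+1}\le(1+\zeta)P\psi_j$ pointwise. By (7), $\|\psi_{j+1}\|\le2+(1-g/2)\|\psi_j\|$. Therefore $\|\psi_j\|\le B:=\max\{\nu_0^{-1/2},4/g\}$ for all $j$.

Both $\psi_{j+1}$ and $P\psi_j$ are probability densities, so the pointwise inequality also gives $\|\psi_{j+1}-P\psi_j\|_{L^1(\nu)}\le2\zeta$.

Choose an even $m=m(\varepsilon)$ with $(1-g)^mB\le\nu_0/4$. For large $C_1$ we have $m\le\ell$ and $2m\zeta\le\nu_0/4$. The density $\psi_{\ell-m}$ is supported on $X_0$, because $\ell$ is even in the bipartite case. Since $P$ is a contraction in $L^1(\nu)$, (8) yields
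$$\Pr(Y_\ell\in U)\ge\langle P^m\psi_{\ell-m},1_U\rangle-2m\zeta\ge\nu_0/2.\tag{10}$$

**Step 3: the walk spreads at almost the full rate $\rho$.** We bound the mass of all small sets at once, in the spirit of Lovász and Simonovits [19]. Fix $u\in U$ and let $\mu_j$ be the law of $Y_j$ given $Y_0=u$. Put
$$\theta=a/3,\qquad\Lambda=\rho/(1+\delta)^3,\qquad M_j=b\min\{\Lambda^j,s_0\}.$$
We claim that
$$\mu_j(S)\le(\phi(S)/M_j)^\theta\qquad\text{for all }S\subseteq X\text{ and }0\le j\le\ell.\tag{11}$$
Since $\phi\ge b$, this is clear if $j=0$ or $|S|>s_0$. Assume (11) for some $j<\ell$, and let $|S|\le s_0$. Put
$$h(x)=\min\{1,(1+\delta)P(x,S)\},\qquad T_z=\{x\in X:h(x)>z\}.$$
By (9) and the induction hypothesis,
$$\mu_{j+1}(S)\le\sum_x\mu_j(x)h(x)=\int_0^1\mu_j(T_z)\,dz\le M_j^{-\theta}\int_0^1\phi(T_z)^\theta\,dz.\tag{12}$$

By (b),
$$\phi(x)h(x)\le\frac{1+\delta}\rho\,\phi(N_F(x)\cap S).$$
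Integrating (G2) over the level sets of $\phi1_S$ gives, for every $T\subseteq X$,
$$\sum_{x\in T}\phi(N_F(x)\cap S)\le(1+\delta)\phi(S)+L|T|.$$
Put $z_0=(1+\delta)L/(b\rho)=O(d^{-a})$, so that $z_0<1$, and take $T=T_{z_0}$. Then
$$\begin{aligned}\int_{z_0}^1\phi(T_z)\,dz&=\sum_{x\in T}\phi(x)(h(x)-z_0)\\&\le\frac{1+\delta}\rho\big((1+\delta)\phi(S)+L|T|\big)-bz_0|T|=\frac{(1+\delta)^2}\rho\,\phi(S).\end{aligned}$$
Since $\Delta(F)\le2d$ and $\rho\ge\varepsilon d$, we also have
$$\int_0^{z_0}\phi(T_z)\,dz\le\sum_x\phi(x)h(x)\le\frac4\varepsilon\,\phi(S).$$
Hölder's inequality on the two intervals now gives
$$\int_0^1\phi(T_z)^\theta\,dz\le\phi(S)^\theta\left[\Big(\frac{(1+\delta)^2}\rho\Big)^\theta+z_0^{1-\theta}\Big(\frac4\varepsilon\Big)^\theta\right].$$
The first term in the bracket is $\Theta(d^{-\theta})$. The second is $O(d^{-2\theta})$, because $a(1-\theta)\ge2\theta$. So for large $d$ the bracket is at most $\Lambda^{-\theta}$. Since $M_{j+1}\le\Lambda M_j$, (12) proves (11) for $j+1$.

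**Step 4: conclusion.** As $(1+\delta)^4\le1+\varepsilon$, we have $\Lambda\ge(1+\delta)D$. Also $D^\ell=n/D\ge n/d$. Hence
$$M_\ell\ge b\min\{(1+\delta)^{t-2},d^{3/4}\}\cdot\frac nd.$$
Suppose that every $u\in U$ has fewer than $Kn/d$ $\Gamma_J$-neighbours in $U$. The vertex $Y_\ell$ is always a $\Gamma_J$-neighbour of $Y_0$. So (11) gives
$$\Pr(Y_\ell\in U)\le\left(\frac K{b\min\{(1+\delta)^{t-2},d^{3/4}\}}\right)^\theta.$$
For large $C_1$ this contradicts (10). ∎

### 4.4 Proof of Proposition 5

In a $C_t$-free graph containing $J$, the neighbourhood of a vertex that meets no edge of $J$ is independent in $\Gamma_J$. We count such independent sets with the Kleitman–Winston algorithm [11], which was applied to cycles in random graphs in [13].

Call a triple $(W,J,X_0)$ *admissible* if $W$ and $X_0$ are disjoint subsets of $V$, $J$ is a graph on $V$ with no edge meeting $W$, and $(*)$ holds. This notion does not depend on $G$. Put $r=\lceil\alpha d\rceil$. Given an admissible triple, call $v\in W$ *bad* if $N_G(v)\cap X_0$ contains a $\Gamma_J$-independent set of size $r$.

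**Claim.** Whp no admissible triple with $J\subseteq G$ has $\alpha n$ or more bad vertices.

*Proof.* Fix an admissible triple and an ordering of $V$. Given a $\Gamma_J$-independent set $I\subseteq X_0$, start with $U=X_0$. While $|U|\ge\gamma n$, let $u$ be the first vertex of $U$ with at least $Kn/d$ $\Gamma_J$-neighbours in $U$. If $u\notin I$, delete $u$ from $U$. If $u\in I$, record $u$, and delete $u$ and its $\Gamma_J$-neighbours from $U$.

The recorded set $I_0$ has size at most $d/K=\alpha d/2$. It determines the whole run, and hence the final set $U$. This set contains $I\setminus I_0$ and has size less than $\gamma n$. So a given $v\in W$ is bad with probability at most
$$p^r\sum_{j\le\alpha d/2}\frac{n^j(\gamma n)^{r-j}}{j!\,(r-j)!}\le\gamma^{\alpha d/2}\frac{(2d)^r}{r!}\le\gamma^{\alpha d/2}\mathrm e^{2d}=\mathrm e^{-d/\alpha}.$$
The event $J\subseteq G$ and the events that the various $v\in W$ are bad depend on disjoint sets of pairs, so they are independent. Sum over $W$, $X_0$, the set of bad vertices, and $J$. The failure probability is at most
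$$8^n\mathrm e^{-dn}\sum_Jp^{e(J)}\le8^n\mathrm e^{-dn}(1+p)^{\binom n2}\le8^n\mathrm e^{-dn/2}=o(1).$$
This proves the Claim.

Now let $G$ satisfy (G1)–(G3) and the conclusion of the Claim. Suppose that $H\subseteq G$ is $C_t$-free and $2e(H)\ge(\rho_0+10\varepsilon d)n$.

Let $V^+$ be the set of vertices of $G$-degree greater than $2d$. By (G1),
$$2d|V^+|\le e(V^+,V)\le d|V^+|+nd^{2/3},$$
so $e(V^+,V)\le2nd^{2/3}$. Delete from $H$ all edges meeting $V^+$. Now $\Delta(H)\le2d$.

Put each vertex in $W$ independently with probability $\varepsilon$. By Chebyshev's inequality, a vertex of $H$-degree at least $cd$ has fewer than $\varepsilon cd/2$ $H$-neighbours in $W$ with probability at most $4/(\varepsilon cd)$. By Markov's inequality and concentration of $|W|$, we can fix $W$ such that there are at most $cn/2$ such exceptional vertices and $|W|\le3\varepsilon n/2$.

Let $J$ consist of the edges of $H$ that avoid $W$. Then
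$$2e(J)\ge(\rho_0+10\varepsilon d-4d^{2/3}-6\varepsilon d)n\ge(\rho+\varepsilon d)n,$$
so (6) holds. Let $X_0$ be given by Lemma 8. Its vertices have positive degree in $J$, so $X_0\cap W=\emptyset$ and $(W,J,X_0)$ is admissible. Moreover,
$$e_H(X_0,W)\ge\frac{cn}2\cdot\frac{\varepsilon cd}2=3\alpha dn.$$
Since $\Delta(H)\le2d$, at least $\alpha n$ vertices $v\in W$ have at least $\alpha d$ $H$-neighbours in $X_0$. These neighbours are independent in $\Gamma_J$, since a path of length $t-2$ in $J$ between two of them would form a $C_t$ with $v$. So all these vertices $v$ are bad, contradicting the Claim. ∎

## 5. Proofs of Theorem 1 and Corollary 3

### Proof of Theorem 1

It suffices to prove the theorem with error $13\varepsilon$, for $\varepsilon<1/20$. Put $d=np$ and
$$\Phi(p)=\frac{\mathbb E\,\mathrm{ex}(G(n,p),C_t)}{p\binom n2},\qquad\Psi=\max\{\pi(n,t),\min\{1,D/d\}\}.$$

**Concentration.** Changing one edge changes $\mathrm{ex}(G,C_t)$ by at most one. So the edge-exposure martingale has increments bounded by $1$ and conditional variances at most $p$. By Freedman's inequality [7], a deviation of $\varepsilon p\binom n2$ from the mean has probability at most $2\exp(-\varepsilon^2p\binom n2/3)$. After a union bound over $t$, it remains to show that $|\Phi(p)-\Psi|\le12\varepsilon$ for all $C\le t\le n$.

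**Lower bound.** Intersecting $G(n,p)$ with a fixed extremal graph and using (1) gives $\Phi(p)\ge\pi(n,t)-O(1/n)$.

Next put $p'=\min\{p,D/n\}$, and couple the random graphs so that $G(n,p')\subseteq G(n,p)$. The expected number of $t$-cycles in $G(n,p')$ is at most
$$p'\binom n2\frac{(np')^{t-1}}{tn}\le\frac{p'}t\binom n2.$$
Deleting an edge from each of them gives $\Phi(p)\ge(1-1/t)\min\{1,D/d\}$. Hence $\Phi(p)\ge\Psi-\varepsilon$.

**Upper bound.** The function $\Phi$ is nonincreasing. Indeed, for $p'\le p$, keeping each edge of $G(n,p)$ with probability $p'/p$ produces $G(n,p')$, and retains in expectation that proportion of a largest $C_t$-free subgraph.

Also, $\mathrm{ex}(G(n,p),C_t)\le e(G(n,p))$, and $e(G(n,p))/(p\binom n2)$ has bounded second moment. So an upper bound that holds whp gives the same bound on $\Phi$, up to $o(1)$.

Take $C_1\ge1/\varepsilon$ as in Proposition 5, and let $C\ge C_1$. There are three cases.

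*Case $d\le D$.* Here $\Phi(p)\le1=\Psi$.

*Case $d>D\ge C_1$.* Put $d'=\min\{d,D^2\}$, so that $D/d'\le D/d+\varepsilon$. Monotonicity and Proposition 5 give
$$\Phi(p)\le\Phi(d'/n)\le\max\{\pi(n,t),D/d'\}+10\varepsilon+o(1)\le\Psi+12\varepsilon.$$

*Case $D<C_1$.* Here $t>\log n/\log C_1$. Take $\eta$ from Theorem 2 with $\beta=\varepsilon$, and put $\xi=\min\{\eta,C_1^{-4}\}$. For large $n$, the length $t$ lies in the range of Theorem 2. By Chernoff's bound, $G(n,p)$ fails to be $(p,\eta,\xi)$-upper-uniform with probability at most $4^n\exp(-\eta^3\xi dn/3)$. This is $o(1)$ when $C$ is large. Theorem 2 then gives $\Phi(p)\le\pi(n,t)+\varepsilon+o(1)$. ∎

### Proof of Corollary 3

Let $C_0$ be the constant of Theorem 1 for error $\varepsilon/4$, and take $C\ge\max\{C_0,4/\varepsilon\}$.

For $t\ge C_0$, apply Theorem 1 with edge probabilities $p$ and $1$. It shows that whp both $\mathrm{ex}(G(n,p),C_t)/(p\binom n2)$ and $\mathrm{ex}(n,C_t)/\binom n2$ are within $\varepsilon/2$ of $\pi(n,t)$.

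For the finitely many $t<C_0$, the upper bound follows from [9, 10] and (1), after increasing $C$. The lower bound follows by intersecting $G(n,p)$ with an extremal graph. ∎

**Remark.** As in [14], the error in Theorem 1 is additive. For even $t=o(n)$ and $np\gg D$, the theorem gives $\mathrm{ex}(G(n,p),C_t)=o(pn^2)$ but does not determine the order of magnitude.
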